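\documentclass[12pt]{amsart}

\usepackage{amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{oldthm}{Theorem}
\renewcommand{\theoldthm}{\Alph{oldthm}}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}[lemma]{Claim}

\newcommand{\qbinom}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\ksubsp}[2]{\Omega_{#1}^{(#2)}}

\title[A counting proof for intersecting families of subspaces]{A counting proof for intersecting families of subspaces with a biased measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Tanaka and Tokushige used semidefinite programming to prove an Erd\H{o}s--Ko--Rado type theorem for a biased measure on the subspaces of a finite vector space.
We give a short self-contained proof of their theorem, including the case of equality, by one averaging argument and a geometric series.
\end{abstract}

\maketitle

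\section{Introduction}
This paper gives an elementary proof of the main theorem of Tanaka and Tokushige \cite{TT}, which determines the largest biased measure of an intersecting family of subspaces when the bias is small.

We first recall three results that lie behind their theorem; our proof uses none of them.
Let $n$ be a positive integer, and let $X_n:=\{1,2,\dots,n\}$.
A family of subsets of $X_n$ is intersecting if any two members, equal or not, have a common element.

\begin{oldthm}[\cite{EKR}]\label{thmA}
For $1\leqslant k\leqslant\frac n2$, an intersecting family of $k$-element subsets of $X_n$ has at most $\binom{n-1}{k-1}$ members.
\end{oldthm}

Subsets of all sizes can be treated together by giving them weights.

\begin{oldthm}[\cite{AK}]\label{thmB}
For $0<p\leqslant\frac12$, every intersecting family $U$ of subsets of $X_n$ satisfies $\sum_{x\in U}p^{|x|}(1-p)^{n-|x|}\leqslant p$.
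\end{oldthm}

We turn to subspaces.
Let $q$ be a prime power.
Write $\Omega_n$ for the set of subspaces of $\mathbb{F}_q^n$, and $\ksubsp{n}{k}$ for the set of those of dimension $k$, so that
\begin{equation*}
	|\ksubsp{n}{k}|=\qbinom{n}{k}:=\prod_{j=1}^{k}\frac{q^{n-j+1}-1}{q^j-1}.
\end{equation*}
We say that $U\subset\Omega_n$ is intersecting if $x\cap y\neq0$ whenever $x,y\in U$; in particular, the zero subspace is not a member.
The basic example is a \emph{star}, that is, a family $\{x\in\Omega_n:y\subset x\}$ with $y\in\ksubsp{n}{1}$.

\begin{oldthm}[\cite{Hsieh,GK,FW}]\label{thmC}
For $1\leqslant k\leqslant\frac n2$, an intersecting family in $\ksubsp{n}{k}$ has at most $\qbinom{n-1}{k-1}$ members.
\end{oldthm}

For a real number $\sigma>0$, put $w_k:=\sigma^kq^{\binom k2}$.
The $q$-binomial theorem states that
\begin{equation}\label{q-binom}
	\sum_{k=0}^n\qbinom nk w_k=(-\sigma;q)_n:=\prod_{j=0}^{n-1}(1+\sigma q^j).
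\end{equation}
The $\sigma$-biased measure of \cite{TT} is the probability measure
\begin{equation*}
	\mu_\sigma(U):=\frac{1}{(-\sigma;q)_n}\sum_{x\in U}w_{\dim x}\qquad(U\subset\Omega_n).
\end{equation*}
Since $w_k=\sigma\cdot(\sigma q)^{k-1}q^{\binom{k-1}{2}}$, we see from \eqref{q-binom} that a star has measure
\begin{equation}\label{star}
	\frac{1}{(-\sigma;q)_n}\sum_{k=1}^n\qbinom{n-1}{k-1}w_k
	=\frac{\sigma(-\sigma q;q)_{n-1}}{(-\sigma;q)_n}=\frac{\sigma}{1+\sigma}.
\end{equation}
The result we reprove is the following $q$-analogue of Theorem~\ref{thmB}.

\begin{thm}[{Tanaka--Tokushige \cite[Theorem 1]{TT}}]\label{thm1}
Suppose that
\begin{equation*}
	0<\sigma\leqslant\sigma_n:=\begin{cases}
		q^{-n}&\text{for odd $n$,}\\
		q^{-n+1}&\text{for even $n$.}
	\end{cases}
\end{equation*}
Then, every intersecting family $U\subset\Omega_n$ satisfies
\begin{equation*}
	\mu_\sigma(U)\leqslant\frac{\sigma}{1+\sigma}.
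\end{equation*}
When $\sigma<\sigma_n$, equality holds only if $U$ is a star.
\end{thm}

The proof in \cite{TT} constructs an optimal dual solution to a semidefinite programming problem.
It computes all the eigenvalues of the resulting matrix by means of a block diagonalization due to Suda and Tanaka \cite{ST} and several $q$-binomial identities, and it settles the case of equality by describing the kernel.
The derivation from Hoffman's bound in \cite[Section 5.1]{TT} rests on the same computation.
We know of no other proof in the literature.

Our proof compares $U$ with a star, taking the dimensions $k$ and $n-k$ together.
A family that lies in no star has no one-dimensional member, so it loses weight on the pair $(1,n-1)$.
We show that all the other dimensions together can recover at most $\frac{14}{15}$ of this loss.

The closest earlier work is that of Gerbner and Patk\'os \cite{GP} on profile vectors of intersecting families of subspaces.
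Lemma~\ref{la1} below is a special case of an inequality of theirs; see also Currier and Shahriari \cite{CS} for a weighted form.
We include its short proof, which averages over a vector space partition due to Beutelspacher and Bu (see \cite[Example 2]{Heden}).
Such averaging goes back to Katona \cite{Katona} for subsets and to Greene and Kleitman \cite{GK} for subspaces.
One can deduce Theorem~\ref{thm1} from Lemma~\ref{la1} and Theorem~\ref{thmC}, but that leaves most of the work to Theorem~\ref{thmC}.
The point of this paper is that the loss in dimension one makes Theorem~\ref{thmC} unnecessary.

Section~\ref{sec2} contains the whole proof.
In Section~\ref{sec3}, we decide when uniqueness holds at $\sigma=\sigma_n$, and we explain what is gained by quoting Theorem~\ref{thmC}.

\section{Proof of Theorem~\ref{thm1}}\label{sec2}

Let $0<\sigma\leqslant\sigma_n$, and let $U\subset\Omega_n$ be intersecting.
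If $U$ is contained in a star, then both assertions follow from \eqref{star}, because all weights are positive.
So we assume that $U$ is contained in no star.
Then, $U$ has no one-dimensional member, as such a member would lie in every other member.
It also follows that $n\geqslant3$, since otherwise $U\subset\{\mathbb{F}_q^n\}$.

For $1\leqslant k\leqslant n$, let
\begin{equation*}
	u_k:=|U\cap\ksubsp nk|,\qquad s_k:=\qbinom{n-1}{k-1}
\end{equation*}
be the numbers of $k$-dimensional members of $U$ and of a star.
The $q$-Pascal identity reads
\begin{equation}\label{pascal}
	\qbinom{n}{n-k}=\qbinom nk=q^{n-k}s_k+s_{n-k}\qquad(1\leqslant k<n).
\end{equation}

\begin{lemma}\label{la1}
For $1\leqslant k\leqslant\frac n2$, we have $u_k-s_k\leqslant q^{k-n}(s_{n-k}-u_{n-k})$.
\end{lemma}

\begin{proof}
Let $K$ be the field with $q^{n-k}$ elements, and let $z$ be a $k$-dimensional $\mathbb{F}_q$-subspace of $K$.
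Identify $\mathbb{F}_q^n$ with $z\times K$, and consider the subspaces
\begin{equation*}
	\{(a,ca):a\in z\}\quad(c\in K)\qquad\text{and}\qquad 0\times K.
\end{equation*}
The first $q^{n-k}$ have dimension $k$, the last has dimension $n-k$, and any two of them meet in $0$.
Apply a uniformly random element of $\mathrm{GL}_n(\mathbb{F}_q)$ to all of them.
At most one of the images belongs to $U$, and each image is uniformly distributed among the subspaces of its dimension.
Taking expectations gives
\begin{equation*}
	q^{n-k}u_k+u_{n-k}\leqslant\qbinom nk,
\end{equation*}
and the result follows from \eqref{pascal}.
\end{proof}

We need two estimates on the weights.
For $1\leqslant k<\frac n2$, let
\begin{equation*}
	r_k:=\frac{q^{n-k}w_{n-k}}{w_k},\qquad \epsilon_k:=q^{k-n}w_ks_{n-k}.
\end{equation*}

\begin{claim}\label{cl2}
We have $r_1\leqslant r_k\leqslant1$. If $\sigma<\sigma_n$, then $r_1<1$.
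\end{claim}

\begin{proof}
Put $\rho:=\sigma q^{\frac n2}$.
Since $\binom{n-k}{2}-\binom k2=\frac12(n-1)(n-2k)$, we have
\begin{equation*}
	r_k=q^{\frac n2}\rho^{n-2k}.
\end{equation*}
If $n$ is odd, then $\rho\leqslant q^{-\frac n2}$ and $n-2k\geqslant1$.
If $n$ is even, then $n\geqslant4$, so that $\rho\leqslant q^{1-\frac n2}\leqslant q^{-\frac n4}$, and $n-2k\geqslant2$.
In both cases, $r_k$ is strictly increasing in $k$ and $r_k\leqslant1$, where the inequality is strict if $\sigma<\sigma_n$.
\end{proof}

\begin{claim}\label{cl3}
We have $\sum_{2\leqslant k<\frac n2}\epsilon_k\leqslant\frac{14}{15}\sigma$.
\end{claim}

\begin{proof}
Note that $s_{n-k}=\qbinom{n-1}{k}$.
Thus, $\epsilon_1=\sigma q^{1-n}\qbinom{n-1}{1}<\sigma$.
For $k\geqslant2$, using $\sigma q^n\leqslant q$ and $q\geqslant2$, we get
\begin{equation*}
	\frac{\epsilon_k}{\epsilon_{k-1}}=\sigma q^k\,\frac{q^{n-k}-1}{q^k-1}<\frac{q}{q^k-1}\leqslant\frac{2}{2^k-1}.
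\end{equation*}
The last fraction is $\frac23$ for $k=2$, and at most $\frac27$ for $k\geqslant3$.
Hence, the sum is at most $\frac23\sigma\sum_{j\geqslant0}(\frac27)^j=\frac{14}{15}\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Let $d_k:=(u_k-s_k)w_k$ be the weight that $U$ gains over a star in dimension $k$.
We have $d_n\leqslant0$ because $s_n=1$.
If $n$ is even, then Lemma~\ref{la1} with $k=\frac n2$ gives $d_{n/2}\leqslant0$.
The remaining dimensions form the pairs $(k,n-k)$ with $1\leqslant k<\frac n2$.

For $k=1$, we have $u_1=0$ and $s_1=1$, while $u_{n-1}-s_{n-1}\leqslant q^{n-1}$ by \eqref{pascal}.
Hence,
\begin{equation*}
	d_1+d_{n-1}\leqslant-w_1+q^{n-1}w_{n-1}=-(1-r_1)\sigma.
\end{equation*}
For $2\leqslant k<\frac n2$, we use Lemma~\ref{la1} and $w_{n-k}=r_kq^{k-n}w_k$, and then Claim~\ref{cl2} and $u_{n-k}\geqslant0$, to get
\begin{equation}\label{pair}
	d_k+d_{n-k}\leqslant(1-r_k)\,q^{k-n}w_k(s_{n-k}-u_{n-k})\leqslant(1-r_1)\epsilon_k.
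\end{equation}
Adding these inequalities and applying \eqref{star} and Claim~\ref{cl3}, we obtain
\begin{equation}\label{gap}
	(-\sigma;q)_n\left(\mu_\sigma(U)-\frac{\sigma}{1+\sigma}\right)=\sum_{k=1}^nd_k\leqslant-\frac{(1-r_1)\sigma}{15}.
\end{equation}
By Claim~\ref{cl2}, the right-hand side is at most $0$, and it is negative if $\sigma<\sigma_n$.
This proves both assertions.
\end{proof}

\section{Concluding remarks}\label{sec3}

\subsection{Equality in Theorem~\ref{thm1} at the endpoint}

Theorem~\ref{thm1} leaves uniqueness open when $\sigma=\sigma_n$.
For $n\leqslant2$, we saw that every intersecting family lies in a star.
For $n\geqslant5$, the proof of Claim~\ref{cl2} gives $r_1<r_2\leqslant1$, so by \eqref{gap} the stars are the only optimal families at $\sigma=\sigma_n$ as well.

For $n=3,4$, we have $\sigma_n=q^{-3}$ and $r_1=(\sigma q^3)^{n-2}$.
Remove the one-dimensional member from a star, and add all the hyperplanes.
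The resulting family is intersecting, and its measure is
\begin{equation*}
	\frac{\sigma}{1+\sigma}+\frac{(r_1-1)\sigma}{(-\sigma;q)_n}.
\end{equation*}
Thus, in these two dimensions, uniqueness fails at $\sigma=\sigma_n$, and the inequality itself fails for $\sigma>\sigma_n$.

\subsection{A wider range from Theorem~\ref{thmC}}

Lemma~\ref{la1} can be written as $d_{n-k}\leqslant-r_kd_k$ for $1\leqslant k<\frac n2$, and Theorem~\ref{thmC} says that $d_k\leqslant0$.
If we quote that theorem, then \eqref{pair} may be replaced by
\begin{equation*}
	d_k+d_{n-k}\leqslant(1-r_k)d_k\leqslant0
\end{equation*}
(cf.~\cite{GP,CS}), and Claim~\ref{cl3} is no longer needed.
For even $n\geqslant4$, Claim~\ref{cl2} only requires $\rho\leqslant q^{-\frac n4}$.
Hence, for such $n$, Theorem~\ref{thm1} remains true with $\sigma_n$ replaced by $q^{-\frac{3n}{4}}$.

Finally, we note that Claim~\ref{cl3} depends on $q\geqslant2$.
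So, unlike the proof in \cite{TT}, ours does not yield Theorem~\ref{thmB} in the limit $q\to1$.

\begin{thebibliography}{99}

\bibitem{AK}
R. Ahlswede and G. O. H. Katona,
Contributions to the geometry of Hamming spaces,
Discrete Math. 17 (1977) 1--22.

\bibitem{CS}
G. Currier and S. Shahriari,
$3$-cluster-free families of subspaces,
arXiv:2403.04895.

\bibitem{EKR}
P. Erd\H{o}s, C. Ko, and R. Rado,
Intersection theorems for systems of finite sets,
Quart. J. Math. Oxford Ser. (2) 12 (1961) 313--320.

\bibitem{FW}
P. Frankl and R. M. Wilson,
The Erd\H{o}s--Ko--Rado theorem for vector spaces,
J. Combin. Theory Ser. A 43 (1986) 228--236.

\bibitem{GP}
D. Gerbner and B. Patk\'os,
Profile vectors in the lattice of subspaces,
Discrete Math. 309 (2009) 2861--2869.

\bibitem{GK}
C. Greene and D. J. Kleitman,
Proof techniques in the theory of finite sets,
in: Studies in Combinatorics, MAA Stud. Math. 17, Math. Assoc. America, 1978, pp.~22--79.

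\bibitem{Heden}
O. Heden,
A survey of the different types of vector space partitions,
arXiv:1103.1031.

\bibitem{Hsieh}
W. N. Hsieh,
Intersection theorems for systems of finite vector spaces,
Discrete Math. 12 (1975) 1--16.

\bibitem{Katona}
G. O. H. Katona,
A simple proof of the Erd\H{o}s--Chao Ko--Rado theorem,
J. Combin. Theory Ser. B 13 (1972) 183--184.

\bibitem{ST}
S. Suda and H. Tanaka,
A cross-intersection theorem for vector spaces based on semidefinite programming,
Bull. Lond. Math. Soc. 46 (2014) 342--348.

\bibitem{TT}
H. Tanaka and N. Tokushige,
Extremal problems for intersecting families of subspaces with a measure,
arXiv:2404.17385.

\end{thebibliography}

\end{document}
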